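\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{eg}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltsr}{\operatorname{ltsr}}
\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\bsr}{\operatorname{Bsr}}
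\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Possible stable ranks of operator algebras]{On the possible stable ranks of non-selfadjoint operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples which occur as the Bass, left topological and right topological stable ranks of a Banach algebra. Each is attained by a separable, semisimple operator algebra. In particular, the left and right topological stable ranks can be any two elements of $\{2,3,\dots,\infty\}$, even when the Bass stable rank is one. We also determine the triples which occur for closed left ideals of $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel~\cite{Rie} attached to each Banach algebra two numbers, its left and right topological stable ranks, which play the part of a dimension. This paper is concerned with how much the value of one says about the value of the other.

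Let $\cA$ be a unital complex Banach algebra. Write $Lg_n(\cA)$ for the set of $(a_1,\dots,a_n)\in\cA^n$ with $\sum\cA a_i=\cA$, and $Rg_n(\cA)$ for the set of those with $\sum a_i\cA=\cA$. Both sets are open. The \emph{left topological stable rank} $\ltsr(\cA)$ is the smallest $n\ge1$ such that $Lg_n(\cA)$ is dense, and $\rtsr(\cA)$ is obtained in the same way from $Rg_n(\cA)$. When the two agree we write $\tsr(\cA)$. The \emph{Bass stable rank}~\cite{Bas} $\bsr(\cA)$, which makes sense for any unital ring, is the smallest $n\ge1$ with the following property: whenever $(a_1,\dots,a_{n+1})\in Lg_{n+1}(\cA)$, there are $c_i\in\cA$ with $(a_i+c_ia_{n+1})_{i=1}^n\in Lg_n(\cA)$. A rank is $\infty$ if no integer qualifies. The ranks of a non-unital algebra $\cA$ are those of its unitization $\cA^+$.

The three ranks coincide for $C^*$-algebras, by a theorem of Herman and Vaserstein~\cite{HV}. Rieffel asked in \cite[Question~1.5]{Rie} whether $\ltsr$ and $\rtsr$ can differ for a Banach algebra. Davidson, Levene, Marcoux and Radjavi \cite[Theorem~2.1]{DLMR} showed that they can, by finding nest algebras with $\ltsr=\infty$ and $\rtsr=2$. Davidson and Ji~\cite{DJ} then computed these ranks for all nest algebras: each is $2$ or $\infty$, and at least one is infinite. Taking adjoints and adding commutative direct summands, one obtains the pairs $(\infty,n)$ and $(n,\infty)$ for $n\ge2$. These results leave open the possibility that the two ranks agree whenever both are finite, and we know of no earlier example which excludes it.

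The obstruction used in~\cite{DLMR} cannot produce such an example. It is a column of operators which is surjective and has a kernel, so that no nearby column is left invertible. But a column of this kind of length at least two can be composed with itself to give arbitrarily long ones, and then $\ltsr=\infty$.

In the second section we show that there is no relation at all between the three ranks beyond the two found by Rieffel, which are recalled in Theorem~\ref{known}(a),(b). The essential case is an operator algebra with $\bsr=1$, $\rtsr=2$ and $\ltsr=m+1$ for a given $m$. It consists of operator-valued Lipschitz functions on an ultrametric space. Our obstruction is a column of length $m$, every small perturbation of which has a kernel at some point of the space. A count of parameters shows that no longer column behaves in this way.

In the third section we consider a closed left ideal $\cL$ of a $C^*$-algebra. Here half of the Herman--Vaserstein theorem survives, in that $\bsr(\cL)=\rtsr(\cL)$. Provided this number is not $1$, the left topological stable rank may exceed it by any amount.

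\medskip

We first collect the known results on stable rank that will be used.

\begin{thm}\label{known}
Let $\cA$ be a unital Banach algebra and $\cR$ a unital ring.
\begin{itemize}
\item[(a)] $\bsr(\cA)\le\min(\ltsr(\cA),\rtsr(\cA))$ \textup{\cite[Corollary~2.4]{Rie}}.
\item[(b)] $\ltsr(\cA)=1$ if and only if $\rtsr(\cA)=1$ \textup{\cite[Proposition~3.1]{Rie}}.
\item[(c)] The condition defining $\bsr(\cR)$ holds for all $n\ge\bsr(\cR)$, and its right-handed version defines the same number. If $\bsr(\cR)=1$, then $\bsr(\bbM_N(\cR))=1$ for all $N$ \textup{\cite{Vas}}.
\item[(d)] Let $\cC_b=C([0,1]^{2b-2})$ for $1\le b\le\infty$, where the Hilbert cube is meant if $b=\infty$. Then $\bsr(\cC_b)=\tsr(\cC_b)=b$ \textup{(\cite[Theorem~7]{Vas}, \cite[Proposition~1.7]{Rie})}.
\end{itemize}
\end{thm}

The next lemma is also standard.

\begin{lem}\label{sums}
Each of the three ranks of a direct sum of two unital Banach algebras is the larger of the corresponding ranks of the summands. If $\cA$ is a unital operator algebra, then passing to $\cA^*=\{A^*:A\in\cA\}$ interchanges $\ltsr$ and $\rtsr$ and preserves $\bsr$.
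\end{lem}

\begin{proof}
Each defining condition holds in a direct sum exactly when it holds in both summands, and each passes from $n$ to $n+1$. Taking adjoints interchanges $Lg_n$ and $Rg_n$. For the Bass stable rank, both assertions use Theorem~\ref{known}(c).
\end{proof}

All of our lower bounds for $\ltsr$ rest on the following observation.

\begin{rem}\label{kernel}
Let $\cA$ be an algebra of $\cB(\fH)$-valued functions on a set $X$, containing the constant function $I$. If $A_1,\dots,A_n\in\cA$ and the operators $A_1(x),\dots,A_n(x)$ have a common non-zero null vector for some $x\in X$, then $(A_1,\dots,A_n)\notin Lg_n(\cA)$.
\end{rem}

\section{Algebras of Lipschitz functions}

Let $\fH$ be a Hilbert space with orthonormal basis $\{e_k\}_{k\ge1}$. We write $vw^*$ for the operator $h\mapsto\ip{h}{w}v$, and $E_{jk}=e_je_k^*$. The projection onto $\fH_N=\operatorname{span}\{e_1,\dots,e_N\}$ is $P_N$, and $P_N^\perp=I-P_N$.

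For a metric space $(X,d)$ with more than one point and a Banach space $E$, let $\Lip(X,E)$ be the space of bounded Lipschitz functions from $X$ to $E$, with norm
\[
 \|F\|=\|F\|_\infty+\sup_{x\ne y}\frac{\|F(x)-F(y)\|}{d(x,y)}.
\]
We identify elements of $E$ with constant functions and put $\Lip(X)=\Lip(X,\bbC)$. Under pointwise operations $\Lip(X,\cB(\fH))$ is a Banach algebra. The familiar formula
\begin{equation}\label{rep}
 \rho(F)=\bigoplus_{x\ne y}
 \begin{bmatrix}F(x)&d(x,y)^{-1}(F(x)-F(y))\\0&F(y)\end{bmatrix}
\end{equation}
defines a unital homomorphism with $\frac12\|F\|\le\|\rho(F)\|\le\|F\|$. So each closed subalgebra is topologically isomorphic to a norm-closed algebra of Hilbert space operators, which has the same stable ranks.

Here is our main result.

\begin{thm}\label{main}
For $b,\ell,r\in\{1,2,\dots,\infty\}$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a Banach algebra $\cA$ with
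\[ \bsr(\cA)=b,\qquad \ltsr(\cA)=\ell,\qquad \rtsr(\cA)=r. \]
\item[(b)] There is a separable, semisimple, unital, norm-closed algebra of Hilbert space operators with these ranks.
\item[(c)] Either $b=\ell=r=1$, or $\min(\ell,r)\ge\max(b,2)$.
\end{itemize}
\end{thm}

We describe a class of algebras and prove an upper bound for each of the three ranks. We then pick members of the class for which the bounds are attained.

\begin{con}\label{construction}
Suppose we are given a metric space $X$ and an at most countable family of functions $\zeta_i\in\Lip(X,\fH)$, with coordinates $z_{ik}(x)=\ip{\zeta_i(x)}{e_k}$. Suppose also that $\cR_1\subseteq\cR_2\subseteq\cdots$ are unital subalgebras of $\Lip(X)$, closed under complex conjugation but not necessarily norm closed, such that
\[ z_{ik}\in\cR_N\quad\text{for all $i$ and all }k\le N. \]
Let $\cV_N$ be the $\cR_N$-module generated by $e_1,\dots,e_N$ and all the $\zeta_i$, and put
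\[ \cL_N=\Big\{\sum_{k=1}^N v_ke_k^*: v_k\in\cV_N\Big\}\subseteq\Lip(X,\cB(\fH)). \]
If $v,w\in\cV_N$ and $j,k\le N$, then $\ip{w}{e_j}\in\cR_N$ and $(ve_j^*)(we_k^*)=\ip{w}{e_j}ve_k^*$. Thus the $\cL_N$ form an increasing sequence of algebras. Define
\[
 \cR=\overline{\textstyle\bigcup_N\cR_N},\qquad
 \cL=\overline{\textstyle\bigcup_N\cL_N},\qquad
 \cA=\bbC I+\cL .
\]
The functions in $\cL$ take compact values, so $\cA$ is the unitization of $\cL$. We call $\lambda$ the \emph{scalar part} of $\lambda I+F$, for $F\in\cL$. We note three properties.
\begin{itemize}
\item[(i)] $F=FP_N$ for $F\in\cL_N$. Hence $\|FP_N^\perp\|\to0$ for every $F\in\cL$.
\item[(ii)] $P_N\cL_N=\bbM_N(\cR_N)$ and $P_N\cA P_N=\bbM_N(\cR)$. For the latter, observe that every matrix entry of an element of $\cA$ lies in $\cR$, and that $\cR E_{jk}\subseteq\cL$ for all $j,k$.
\item[(iii)] $\cA$ is semisimple. Indeed, $\cA$ contains all constant compact operators, so the point evaluations are a separating family of algebraically irreducible representations.
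\end{itemize}
\end{con}

In the next three propositions, $\cA$ is any algebra obtained in this way. The first uses the device of adding a small partial isometry, as in \cite[Theorem~2.1]{DLMR}; compare \cite[Theorem~6.4]{Rie}.

\begin{prop}\label{right}
$\rtsr(\cA)\le2$.
\end{prop}

\begin{proof}
It suffices to approximate pairs $A=\alpha I+F$, $B=\beta I+G$ with $F,G\in\cL_N$ and $\alpha\ne0$. Let $W=\sum_{k=1}^NE_{k,N+k}$. Then $W,W^*\in\cA$, $WW^*=P_N$ and $P_NW^*=0$. By (i), for every $\eps>0$,
\[
 AP_N^\perp=\alpha P_N^\perp\qquad\text{and}\qquad
 (B+\eps W)W^*-\alpha^{-1}\beta AW^*=\eps P_N .
\]
Hence $(A,B+\eps W)\in Rg_2(\cA)$.
\end{proof}

\begin{prop}\label{left}
Let $n\ge2$. Suppose that for all large $N$, the unital algebra $\cR_N$ is generated by functions of finite range together with at most $2(n-1)N$ real-valued functions. Then $\ltsr(\cA)\le n$.
\end{prop}

\begin{proof}
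We begin with a remark on characters, which does not use the hypothesis. For $f\in\cR$ we have $\|f^j\|\le\|f\|_\infty^j+j\|f\|_\infty^{j-1}\|f\|$, so every character $\chi$ of $\cR$ satisfies $|\chi(f)|\le\|f\|_\infty$. Thus $\chi$ extends to the uniform closure of $\cR$, which is a $C^*$-algebra. In particular, $\chi(\bar f)=\overline{\chi(f)}$.

It suffices to approximate tuples $A_i=\lambda_iI+F_i$, $1\le i\le n$, where $\lambda_1\ne0$, $F_i\in\cL_N$, and $N$ is large enough for the hypothesis to apply. Write $P=P_N$. Stack the matrices $PA_iP$ to form an $nN\times N$ matrix $T$ over $\cR_N$. Its entries are polynomials in $q\le2(n-1)N$ real-valued functions and finitely many functions of finite range. A character takes a real value on each of the former. On each of the latter it takes a value in the range of that function, since the function is annihilated by the polynomial having this range as its set of roots. So there are finitely many polynomial maps $p_\nu:\bbR^q\to\bbM_{nN\times N}(\bbC)$ such that
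\[ \chi(T)\in\bigcup_\nu p_\nu(\bbR^q)\quad\text{for every character $\chi$ of $\cR$}. \]

Let $\Sigma$ be the set of non-injective matrices in $\bbM_{nN\times N}(\bbC)$. In such a matrix, one column is a linear combination of the other $N-1$. Hence $\Sigma$ is the union of $N$ polynomial images of $\bbC^{(nN+1)(N-1)}$. It follows that
\[ \bigcup_\nu\{Y-p_\nu(t):Y\in\Sigma,\ t\in\bbR^q\} \]
is a finite union of polynomial images of a real vector space of dimension at most
\[ 2(nN+1)(N-1)+2(n-1)N=2nN^2-2 . \]
As $\bbM_{nN\times N}(\bbC)$ has real dimension $2nN^2$, this set has Lebesgue measure zero. Choose a matrix $C$ outside it, as small as we please. Then $\chi(T+C)$ is injective for every $\chi$. So no character vanishes on the determinant of $(T+C)^*(T+C)$, this matrix is invertible in $\bbM_N(\cR)$, and $T+C$ has a left inverse over $\cR$.

Regard the $N\times N$ blocks $C_1,\dots,C_n$ of $C$ as constants in $P\cA P$, and set $A_i'=A_i+C_i$. We have found $U_i\in P\cA P$ with $\sum U_iA_i'P=P$. Since $PA_i'P^\perp=0$, in fact $\sum U_iA_i'=P$. Thus the left ideal generated by the $A_i'$ contains $P$. It therefore also contains $A_1'-A_1'P=\lambda_1P^\perp$, and $(A_1',\dots,A_n')\in Lg_n(\cA)$.
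\end{proof}

The approximation in the next statement is in the supremum norm, not in the Lipschitz norm.

\begin{prop}\label{bass}
Suppose that every element of $\cR$ is a uniform limit of elements of $\cR$ with finite range. Then $\bsr(\cA)=1$.
\end{prop}

\begin{proof}
First we show that $\bsr(\cR)=1$. As characters of $\cR$ extend to its uniform closure, an element of $\cR$ which is bounded away from zero is invertible in $\cR$. If $(f,g)\in Lg_2(\cR)$, then $|f|+|g|\ge4\delta$ for some $\delta>0$. Choose $s\in\cR$ of finite range with $\|f-s\|_\infty<\delta$. The characteristic function $e$ of $\{|s|<2\delta\}$ is a polynomial in $s$, so it lies in $\cR$. Where $e=0$ we have $|f|>\delta$. Where $e=1$ we have $|f|<3\delta$ and $|g|>\delta$. Hence $|f+4eg|>\delta$ everywhere, and $f+4eg$ is invertible.

By (ii) and Theorem~\ref{known}(c), $\bsr(P_N\cA P_N)=1$ for all $N$. Since $\cR$ is commutative, left invertible elements of $P_N\cA P_N$ are invertible there.

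Now let $(A,B)\in Lg_2(\cA)$. We must add a left multiple of $B$ to $A$ so as to make it left invertible. The scalar parts of $A$ and $B$ are not both zero. After replacing $A$ by $A+B$ if necessary and rescaling, we may assume that $A=I+F$ with $F\in\cL$. Choose $P=P_N$ with $\|FP^\perp\|<1$. Then $S=I+FP^\perp$ is invertible, and $A=S(I+G)$, where $G=S^{-1}FP$. Since $GP^\perp=0$, the element $T=I+P^\perp G$ has inverse $I-P^\perp G$, and $I+G=(I+PG)T$. Thus
\[ A_1:=S^{-1}AT^{-1}=A_0+P^\perp,\qquad\text{where } A_0=P+PGP\in P\cA P. \]
Put $B_1=BT^{-1}$. Then $(A_1,B_1)\in Lg_2(\cA)$, say $UA_1+VB_1=I$. Compression by $P$ gives $(PUP)A_0+PVB_1P=P$. Hence there is $C\in P\cA P$ for which $A_0+CVB_1P$ is invertible in $P\cA P$. With respect to $I=P+P^\perp$,
\[
 A_1+CVB_1=\begin{bmatrix}A_0+CVB_1P&CVB_1P^\perp\\0&P^\perp\end{bmatrix},
\]
which is invertible in $\cA$. So is $A+(SCV)B=S(A_1+CVB_1)T$.
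\end{proof}

We now choose the space and the functions.

\begin{eg}\label{example}
Fix $m\in\{1,2,\dots,\infty\}$, and let $\fK$ be the Hilbert space direct sum of $m$ copies of $\fH$. For $\xi\in\fK$, let $\xi(i,k)$ be the $k$th coordinate of the $i$th component of $\xi$. Choose $\delta_{ik}>0$ with $\sum_{i,k}\delta_{ik}^2\le1/32$, and set
\[
 \Delta=\{\xi\in\fK:\|\xi\|\le1,\ \operatorname{Re}\xi(i,k),\operatorname{Im}\xi(i,k)\in\delta_{ik}\bbZ\text{ for all }i,k\}.
\]
Rounding real and imaginary parts towards zero shows that every vector in the closed unit ball of $\fK$ is within $1/4$ of an element of $\Delta$.

Let $X$ be the set of sequences $x=(x_0,x_1,\dots)$ in $\Delta$. For $x\ne y$, put $d(x,y)=2^{-j}$, where $j$ is the first index with $x_j\ne y_j$. Define
\[ \zeta(x)=\sum_{j\ge0}2^{-j}x_j\in\fK . \]
Then $\|\zeta(x)\|\le2$ and $\|\zeta(x)-\zeta(y)\|\le4d(x,y)$. Let $\zeta_i\in\Lip(X,\fH)$ be the $m$ components of $\zeta$.

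The functions $x\mapsto x_j(i,k)$ are Lipschitz and have finite range. Let $\cS$ be the unital algebra generated by all of these and their conjugates. Let $\cR_N$ be generated by $\cS$ and the real and imaginary parts of the $z_{ik}$ with $k\le N$. We denote by $\cA_m$ the algebra that Construction~\ref{construction} produces from these data.
\end{eg}

Although $X$ is totally disconnected, $\zeta$ has a zero which cannot be removed by a small Lipschitz perturbation. The idea, that overlapping choices at each scale can absorb the error made at the previous one, is the one behind the blenders of Bonatti and D\'{\i}az~\cite{BD}.

\begin{lem}\label{zero}
If $\varphi\in\Lip(X,\fK)$ and $\|\varphi\|\le1/4$, then $\zeta+\varphi$ vanishes at some point of $X$.
\end{lem}

\begin{proof}
Put $\psi=\zeta+\varphi$. We choose $x_0,x_1,\ldots\in\Delta$ in turn so that the points $x^{(j)}=(x_0,\dots,x_{j-1},0,0,\dots)$ satisfy $\|\psi(x^{(j)})\|\le2^{-j}$. This holds for $j=0$, because $\zeta(x^{(0)})=0$. If it holds for $j$, pick $x_j\in\Delta$ with $\|2^j\psi(x^{(j)})+x_j\|\le1/4$. Since $d(x^{(j+1)},x^{(j)})\le2^{-j}$,
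\begin{align*}
 \|\psi(x^{(j+1)})\|
 &\le\|\psi(x^{(j)})+2^{-j}x_j\|+\|\varphi(x^{(j+1)})-\varphi(x^{(j)})\|\\
 &\le\tfrac14\,2^{-j}+\tfrac14\,2^{-j}=2^{-j-1}.
\end{align*}
The points $x^{(j)}$ converge to $x=(x_0,x_1,\dots)$, and so $\psi(x)=0$.
\end{proof}

\begin{thm}\label{Am}
For $1\le m\le\infty$, the algebra $\cA_m$ is separable and semisimple, and
\[ \bsr(\cA_m)=1,\qquad\ltsr(\cA_m)=m+1,\qquad\rtsr(\cA_m)=2 . \]
\end{thm}

\begin{proof}
Each $\cL_N$ has countable dimension, so $\cA_m$ is separable. It is semisimple by (iii).

Let $n$ be an integer with $1\le n\le m$, and put $Z_i=\zeta_ie_1^*\in\cA_m$ for $1\le i\le n$. Given $B_i\in\cA_m$ with $\|B_i\|\le1/(4n)$, define
\[ \varphi(x)=(B_1(x)e_1,\dots,B_n(x)e_1,0,\dots)\in\fK . \]
Then $\|\varphi\|\le1/4$. At the point $x$ provided by Lemma~\ref{zero},
\[ (Z_i+B_i)(x)e_1=\zeta_i(x)+B_i(x)e_1=0\qquad(1\le i\le n). \]
By Remark~\ref{kernel}, a neighbourhood of $(Z_1,\dots,Z_n)$ misses $Lg_n(\cA_m)$. Hence $\ltsr(\cA_m)\ge m+1$. If $m$ is finite, $\cR_N$ is generated by $\cS$ and $2mN$ real-valued functions, so Proposition~\ref{left} gives equality.

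Since $\ltsr(\cA_m)\ne1$, Theorem~\ref{known}(b) and Proposition~\ref{right} show that $\rtsr(\cA_m)=2$.

Finally, the series $z_{ik}(x)=\sum_j2^{-j}x_j(i,k)$ converges uniformly. So the uniform closure of $\cS$ contains every $\cR_N$, and hence contains $\cR$. By Proposition~\ref{bass}, $\bsr(\cA_m)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{known}(a),(b). Assume (c). The triple $(1,1,1)$ is attained by $\bbC$. Otherwise, regard the algebras $\cA_m$ as operator algebras by means of \eqref{rep}, and form
\[ \cA_{\ell-1}\oplus(\cA_{r-1})^*\oplus\cC_b , \]
where $\infty-1=\infty$. This operator algebra is separable, semisimple and unital. Its summands have $(\bsr,\ltsr,\rtsr)$ equal to $(1,\ell,2)$, $(1,2,r)$ and $(b,b,b)$ respectively. By Lemma~\ref{sums}, its own ranks are $(b,\ell,r)$.
\end{proof}

\begin{rem}
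The commutative algebra $\cR$ belonging to Example~\ref{example} has $\tsr(\cR)=\infty$. Indeed, Lemma~\ref{zero} shows that every small perturbation of $(z_{11},\dots,z_{1n})$ has a common zero. On the other hand, $\cR$ has the same maximal ideal space $Y$ as its uniform closure. Functions of finite range are dense in that closure, so $\tsr(C(Y))=1$. Thus the inequality $\tsr(\cR)\le\tsr(C(Y))$, which is asked about in \cite[Section~6]{Nic}, can fail.
\end{rem}

The algebras constructed here have many ideals, and the proofs depend on approximation in norm. They therefore leave the following questions open.

\smallskip
\noindent\textbf{Question 1.} Which triples occur for simple unital Banach algebras?

\smallskip
\noindent\textbf{Question 2.} Can a \textsc{wot}-closed operator algebra have finite and unequal left and right topological stable ranks?

\section{Left ideals of $C^*$-algebras}

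Let $\cL$ be a closed left ideal of a $C^*$-algebra $\fB$, and let $\cD=\cL\cap\cL^*$ be the associated hereditary $C^*$-subalgebra. We adjoin a new identity in all cases, so that $\cD^+\subseteq\cL^+\subseteq\fB^+$. By Lemma~\ref{sums}, this does not change the ranks of an algebra which is already unital. If $d\in\cD$ and $k\in\cL$, then both $dk$ and $k^*d^*$ lie in $\cL$. Hence
\begin{equation}\label{absorb}
 \cD\cL^+\subseteq\cD .
\end{equation}

For these algebras the three ranks satisfy one further relation. The second half of its proof adapts the argument of Herman and Vaserstein~\cite{HV}.

\begin{thm}\label{ideal}
Let $\cL$ be a closed left ideal of a $C^*$-algebra. Then
\[ \bsr(\cL)=\rtsr(\cL)=\tsr(\cL\cap\cL^*)\le\ltsr(\cL). \]
\end{thm}

\begin{proof}
By Theorem~\ref{known}(a), it is enough to prove that $\rtsr(\cL)\le\tsr(\cD)\le\bsr(\cL)$.

Suppose that $n=\tsr(\cD)$ is finite, and let $\Gamma$ be the closure of $Rg_n(\cL^+)$. Viewed as a set of rows, $\Gamma$ contains $(\cD^+)^n$ and is invariant under right multiplication by $GL_n(\cL^+)$. Rows with non-zero scalar part are dense, and $GL_n(\bbC)$ acts transitively on the non-zero scalar rows. So it suffices to show that $\Gamma$ contains each row
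\[ a=(1+k_1,k_2,\dots,k_n),\qquad k_i\in\cL . \]
Put $h=\sum k_i^*k_i\in\cD$, and let $\eps>0$. Choose continuous $f,g:[0,\infty)\to[0,1]$ vanishing at $0$, with $f=1$ on $[\eps,\infty)$ and $fg=f$. Then
\[ \|k_i-k_if(h)\|^2\le\|(1-f(h))h(1-f(h))\|\le\eps . \]
As $\Gamma$ is closed, we may replace $k_i$ by $k_if(h)$. Thus we may assume that $k_i(1-e)=0$ for all $i$, where $e=g(h)\in\cD$.

The row $d=(1+ek_1,ek_2,\dots,ek_n)$ lies in $(\cD^+)^n$ by \eqref{absorb}, and its first entry satisfies $d_1(1-e)=1-e$. Let $Y\in\bbM_n(\cL^+)$ have first row $((1-e)k_1,\dots,(1-e)k_n)$ and all other rows zero. Then $Y^2=0$ and $a=d(I+Y)$. Hence $a\in\Gamma$, and $\rtsr(\cL)\le n$.

Now suppose that $n=\bsr(\cL)$ is finite. Let $a\in(\cD^+)^n$ have scalar part $\lambda\in\bbC^n\setminus\{0\}$, and put $h=\sum a_ia_i^*$. For $0<\eps<\|\lambda\|^2$, the element $p=(\eps-h)_+$ belongs to $\cD$, and $h+p\ge\eps$. Thus $(a_1,\dots,a_n,p)\in Rg_{n+1}(\cL^+)$. By Theorem~\ref{known}(c), there are $c_i\in\cL^+$ such that the row $a'=(a_i+pc_i)_{i=1}^n$ has a right inverse $y$ over $\cL^+$. By \eqref{absorb}, the entries of $a'$ lie in $\cD^+$. In $\fB^+$ we have $1=a'yy^*(a')^*\le\|y\|^2a'(a')^*$. So $a'(a')^*$ is invertible in $\cD^+$, and $a'\in Rg_n(\cD^+)$.

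For $s>0$, let $u=(1+sp)^{-1}\in\cD^+$. Then $ua'\in Rg_n(\cD^+)$ and $\|up\|\le1/s$. Moreover $1-u$ is a function of $h$ which has values in $[0,1]$ and vanishes on $[\eps,\infty)$. Therefore $\|(1-u)a_i\|^2\le\|(1-u)h(1-u)\|\le\eps$, and
\[ \|ua_i'-a_i\|\le\sqrt\eps+\|c_i\|/s . \]
Taking $\eps$ small and then $s$ large, we conclude that $\tsr(\cD)\le n$.
\end{proof}

Together with Theorem~\ref{known}(b), this leaves only the triple $(1,1,1)$ and the triples in the next theorem. To realize them we apply Construction~\ref{construction} with the supremum norm, and use Brouwer's theorem in place of Lemma~\ref{zero}. The use of a fixed point theorem over the unit ball of Hilbert space is in the spirit of the non-trivial continuous fields of Dixmier and Douady~\cite{DD}.

\begin{thm}\label{idealrange}
Let $2\le r\le\ell\le\infty$. There is a closed left ideal $\cL$ of a separable type~I $C^*$-algebra such that
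\[ \bsr(\cL)=\rtsr(\cL)=r\qquad\text{and}\qquad\ltsr(\cL)=\ell . \]
\end{thm}

\begin{proof}
It suffices to treat $r=2$, since we may then add $\cC_r$ as a direct summand to both the ideal and the $C^*$-algebra.

Put $m=\ell-2\in\{0,1,\dots,\infty\}$. Let $X$ be the product of the closed unit disc and $m$ copies of the closed unit ball of $\fH$, with coordinate maps $\tau:X\to\bbC$ and $\zeta_i:X\to\fH$. Give $X$ the discrete metric. Then $\Lip(X,\cB(\fH))$ is the $C^*$-algebra $\ell^\infty(X,\cB(\fH))$ with an equivalent norm. Let $\cR_N$ be the unital algebra generated by the real and imaginary parts of $\tau$, of the functions $\ip{\zeta_i}{\zeta_j}$, and of the $z_{ik}$ with $k\le N$. Let $\cV_N$, $\cL$ and $\cA$ be as in Construction~\ref{construction}.

For $v,w\in\cV_N$ we now have $\ip vw\in\cR_N$. It follows that
\[ \fB=\overline{\operatorname{span}}\{vw^*:v,w\in\textstyle\bigcup_N\cV_N\} \]
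is a separable $C^*$-algebra which contains $\cL$ as a closed left ideal. The corner $E_{11}\fB E_{11}$ is commutative, and it is full because $vw^*=(ve_1^*)E_{11}(we_1^*)^*$. Thus $\fB$ is Morita equivalent to a commutative $C^*$-algebra, and so is of type~I.

If $m$ is finite, $\cR_N$ is generated by $2+m^2+2mN$ real-valued functions. This number is at most $2(m+1)N$ for large $N$, so $\ltsr(\cA)\le m+2$ by Proposition~\ref{left}.

For the reverse inequality, let $n$ be an integer with $0\le n\le m$, and put
\[ Z_0=I+(\tau-1)E_{11},\qquad Z_i=\zeta_ie_1^*\quad(1\le i\le n). \]
Suppose that $Lg_{n+1}(\cA)$ is dense. Since it is open, there are $N$ and $B_0,\dots,B_n\in\bbC I+\cL_N$ with $\|B_i\|_\infty\le1/2$ and $(Z_i+B_i)_{i=0}^n\in Lg_{n+1}(\cA)$. Let $K$ be the product of $n+1$ copies of the closed unit ball of $\fH_N$, with its Euclidean topology. For $\xi=(\xi_0,\dots,\xi_n)\in K$, set
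\[
 x(\xi)=(\ip{\xi_0}{e_1},\xi_1,\dots,\xi_n,0,\dots)\in X,\qquad
 v(\xi)=e_1+P_1^\perp\xi_0\in\fH_N .
\]
Then $1\le\|v(\xi)\|\le\sqrt2$, and $Z_i(x(\xi))v(\xi)=\xi_i$ for $0\le i\le n$. For each $w\in\cV_N$, the vector $w(x(\xi))$ lies in $\fH_N$ and is a polynomial in the real coordinates of $\xi$. Hence
\[ \xi\longmapsto\big(-B_i(x(\xi))v(\xi)\big)_{i=0}^n \]
is a continuous map of $K$ into itself. By Brouwer's theorem it has a fixed point $\xi$. Then $(Z_i+B_i)(x(\xi))v(\xi)=0$ for all $i$, contrary to Remark~\ref{kernel}.

Thus $\ltsr(\cL)=\ltsr(\cA)=m+2=\ell$. Proposition~\ref{right} and Theorem~\ref{known}(b) give $\rtsr(\cL)=2$, and Theorem~\ref{ideal} gives $\bsr(\cL)=2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bas} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{22} (1964), 5--60.

\bibitem{BD} C.~Bonatti and L.J.~D\'{\i}az, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

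\bibitem{DJ} K.R.~Davidson and Y.Q.~Ji, \emph{Topological stable rank of nest algebras}, Proc. London Math. Soc. (3) \textbf{98} (2009), 652--678; arXiv:0804.1388.

\bibitem{DLMR} K.R.~Davidson, R.~Levene, L.W.~Marcoux and H.~Radjavi, \emph{On the topological stable rank of non-selfadjoint operator algebras}, Math. Ann. \textbf{341} (2008), 239--253; arXiv:0706.2447.

\bibitem{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{HV} R.H.~Herman and L.N.~Vaserstein, \emph{The stable range of $C^*$-algebras}, Invent. Math. \textbf{77} (1984), 553--555.

\bibitem{Nic} B.~Nica, \emph{Homotopical stable ranks for Banach algebras}, J. Funct. Anal. \textbf{261} (2011), 803--830; arXiv:0911.2945.

\bibitem{Rie} M.A.~Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

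\bibitem{Vas} L.N.~Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\end{thebibliography}

\end{document}
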